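\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cC{\mathcal{C}}
\newcommand\cT{\mathcal{T}}
\newcommand\inv{^{-1}}
\newcommand\id{\mathrm{id}}
\newcommand\gen{\mathrm{genus}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Gal{\operatorname{Gal}}

\begin{document}

\title{Rational Orbits of Correspondences with Reducible Iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

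An irreducible polynomial $P(x,y) \in \QQ[x,y]$ defines a multi-valued function, and to iterate this function is to solve the recurrence $P(p_i,p_{i+1}) = 0$.
Each step calls for a root of a new polynomial, so one expects to leave $\QQ$ almost at once.
There are two evident ways in which this can fail.
The function $(x \pm \sqrt{x})^2$ sends $t^2$ to $(t^2+t)^2$; it conceals a rational function, and it has the rational orbit $1, 4, 36, 1764, \ldots$.
The function $x^{3/2}$ comes from the multiplicative group, and the first $n$ iterates of $2^{2^n}$ are rational.

\begin{question}
Which algebraic functions have arbitrarily long runs of rational iterates, and what do these runs look like?
\end{question}

Hyde \cite{Hyde} classified such functions under the hypothesis that the twelfth iterate is irreducible, and raised the problem of removing that hypothesis.
We remove it whenever $\deg_x P \neq \deg_y P$, and find that the two mechanisms above are the only ones.

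A \textbf{correspondence} $F : X \rightsquigarrow X$ on a curve $X$ is given by a closed subset $\cC_F \subseteq X \times X$ of pure dimension one on which both projections are finite.
When $X$ is irreducible, its \textbf{degree} $(d,e)$ records the degrees of the first and second projections.
A \textbf{chain} of length $n$ is a sequence $p_0, \ldots, p_n$ with $(p_i,p_{i+1}) \in \cC_F$ for all $i$.
It is \textbf{$K$-rational} if all of its terms are.

A \textbf{standard pair} is a pair $(\alpha,\beta)$ of endomorphisms of an irreducible curve $Y$ such that either
\begin{enumerate}
\item[(a)] one of $\alpha, \beta$ is the identity and the other has degree at least two, or
\item[(b)] $Y$ is an elliptic curve or the completion $\PP^1$ of $\Gm$, and $\alpha, \beta$ are non-constant group endomorphisms with $\alpha^j \neq \beta^j$ for all $j \geq 1$.
\end{enumerate}
In both cases $\gen(Y) \leq 1$ and $\alpha\beta = \beta\alpha$.
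We say $F$ is \textbf{elementary} if there are a standard pair, an integer $k \geq 1$, and non-constant maps $\pi_0, \ldots, \pi_k : Y \to X$ such that
\begin{equation}
\label{eqn: elementary}
\pi_0(t), \ldots, \pi_k(t) \text{ is a chain for every } t \in Y, \qquad \text{and} \qquad \pi_k\alpha = \pi_0\beta.
\end{equation}
If the pair may be taken as in (b), then $F$ is of \textbf{group type}.
These are conditions over $\CC$, into which we embed our fields.
The opening examples have $k = 1$ and $(\alpha,\beta) = (t,t^2+t)$ and $(t^2,t^3)$.
Our main result is the following.

\begin{theorem}
\label{thm: main intro}
For positive integers $d \neq e$ there is a computable integer $n_0 = n_0(d,e)$ with the following property.
Let $K$ be a finitely generated field of characteristic zero, and let $F : \PP^1 \rightsquigarrow \PP^1$ be a correspondence over $K$ of degree $(d,e)$ with $\cC_F$ geometrically irreducible.
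\begin{enumerate}
\item If $F$ is not elementary, then it has only finitely many $K$-rational chains of length $n_0$.
\item If $F$ is elementary, then over some finite extension of $K$ it has infinitely many rational chains of every length.
\end{enumerate}
\end{theorem}

Nothing is assumed about the iterates of $F$.
In case (1), rational chains with distinct terms have bounded length, so the number of points reachable from $p$ along rational chains is bounded independently of $p$.
The examples in \cite[\S 1]{Hyde} show that $n_0$ cannot be an absolute constant.

The second result describes the infinite rational chains themselves.
Outside the group case, they are all produced by finitely many rational functions.

\begin{theorem}
\label{thm: structure intro}
Let $F$ be as in Theorem \ref{thm: main intro} with $d < e$, and suppose $F$ is not of group type.
There are finite sets $\Pi, \Phi$ of rational functions over a finite extension $K'/K$ such that every infinite $K$-rational chain $p_0, p_1, \ldots$ with distinct terms satisfies
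\[
p_i = \pi_i(t_i), \qquad t_{i+1} = \phi_i(t_i)
\]
for all large $i$.
Here $t_i \in \PP^1(K')$, $\pi_i \in \Pi$, $\phi_i \in \Phi$, and $(\pi_i(t), \pi_{i+1}\phi_i(t)) \in \cC_F$ identically in $t$.
\end{theorem}

The third result allows the terms of a chain to be irrational, and to lie in unrelated fields.
We say $F$ is \textbf{virtually elementary} if there are a standard pair, integers $k, r \geq 1$, and a map $H : Y \to \Sym^r X$ with two properties.
Each point of $X$ lies in only finitely many of the divisors $H(t)$; and for all $t$, each point of $H(\alpha t)$ starts a chain of length $k$ which ends in $H(\beta t)$.

\begin{theorem}
\label{thm: degree intro}
Let $F$ be as in Theorem \ref{thm: main intro}.
Then $F$ is virtually elementary if and only if, for some $D$, there are arbitrarily long chains of distinct points which each have degree at most $D$ over $K$.
\end{theorem}

In Section \ref{sec: rational} we prove these theorems, apart from the uniformity of $n_0$, for arbitrary curves $X$ and for reducible $\cC_F$ whose components all have $d < e$ or all have $d > e$.
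They rest on a geometric statement which has no hypothesis on the degree.

\begin{theorem}
\label{thm: geometric}
Let $F$ be any correspondence on a complex curve, and let $\epsilon > 0$.
Suppose that for infinitely many $n$ the curve of chains of length $n$ has a component of genus at most one on which the first or last coordinate has degree at least $\exp(\epsilon n)$.
Then $F$ is elementary.
\end{theorem}

The difficulty with reducible iterates is that there may be exponentially many components, and those of low genus need not follow any periodic pattern.
We assemble them into a compact space with a shift map and choose an invariant measure.
A point of this space is a two-sided tower of function fields.
For a typical point, either its future is a finite extension of its present, or the tower consists of coverings of a Euclidean orbifold (Theorem \ref{thm: tower}).
Poincar\'e recurrence turns these alternatives into standard pairs of types (a) and (b).

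Two questions remain open.
When $d = e$, automorphisms of infinite order give further long chains, and we do not obtain a full classification; Theorem \ref{thm: geometric} and Corollary \ref{cor: heights} show only that all non-elementary examples have subexponential growth.
We also do not treat rational points of an orbit which are separated by unboundedly long stretches of irrational points.
Stretches of bounded length are covered by Theorem \ref{thm: degree intro}.

\subsection{Related work}

The closest result is that of Hyde \cite{Hyde}.
Under its irreducibility hypothesis it has the explicit constant $12$, includes $d = e$, and gives normal forms.
It is phrased in terms of the endpoints of a chain, but its proof concerns rational points of the iterated fiber product, that is, rational chains.

For a single rational function $A$, low-genus components of the curves $A^n(x) = U(y)$ were studied by Cahn, Jones, and Spear \cite{CJS} and described by Pakovich \cite{Pak20}.
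Pakovich recently used this description to settle the orbit intersection problem \cite{Pak26}.
The thesis \cite{thesis} contains Hyde and Zieve's approach to the same curves, as well as a version for semigroups in terms of finite automata, which Theorem \ref{thm: structure} resembles.
In these works the rational functions are given; our task is to produce them.
From this literature we take Lemma \ref{lemma: disjoint} and the use of orbifolds.
For other aspects of correspondences see Ingram \cite{Ingram} and Bella\"iche \cite{Bellaiche}.
Passing from bounded degree to gonality is due to Frey \cite{Frey}, and gonality in towers is used in this way in \cite{CT, DP}.

\section{Foundations}

Throughout, $K \subseteq \CC$ is a finitely generated field, and geometric notions refer to $\CC$.
A \textbf{curve} is smooth and projective, but possibly reducible.
A \textbf{function field} $L$ is the field of an irreducible complex curve.
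We speak of the points and genus of $L$, and put $\chi(L) = 2 - 2\gen(L)$.

\subsection{Ramification}

Let $L/N$ be an extension of function fields of degree $n$.
We write $e(w)$ for the ramification index at a point $w$ of $L$, and $z$ for the point of $N$ below $w$.
The Riemann-Hurwitz formula is
\[
\sum_w (e(w) - 1) = n\chi(N) - \chi(L).
\]
Thus $\gen(N) \leq \gen(L)$.
If $\gen(L) \leq 1$, then the sum is at most $2n$, so at most $2n$ points ramify.

A \textbf{weight} on $N$ is a function $\nu$ from its points to $\{1,2,\ldots,\infty\}$, and we set $|\nu| = \sum_z (1 - 1/\nu(z))$.
If $|\nu| = \chi(N)$, then Riemann-Hurwitz gives
\begin{equation}
\label{eqn: pullback}
\sum_w \Big(1 - \frac{e(w)}{\nu(z)}\Big) = \chi(L) - n\chi(N) + n|\nu| = \chi(L).
\end{equation}

Let $m_{L/N}(z)$ be the least common multiple of the ramification indices over $z$.
By Abhyankar's lemma \cite[Thm.~3.9.1]{Stich}, it is the ramification index over $z$ in the Galois closure.
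As in \cite{Hyde}, we call $L/N$ \textbf{low-genus} if its Galois closure has genus at most one.
This is equivalent to $|m_{L/N}| \leq \chi(N)$.
If $N_1, N_2$ are linearly disjoint over $N$, then every pair of their points over $z$ lies below a point of $N_1N_2$.
So for $w$ a point of $N_2$, Abhyankar's lemma gives
\begin{equation}
\label{eqn: abhyankar}
m_{N_1N_2/N_2}(w) = \frac{m_{N_1/N}(z)}{\gcd(m_{N_1/N}(z), e(w))}.
\end{equation}

The next lemma is a form of results of Pakovich \cite{Pak18} and of Hyde and Zieve \cite[Thm.~1.2]{Hyde}.

\begin{lemma}
\label{lemma: disjoint}
Let $N_1, N_2$ be linearly disjoint extensions of a function field $N$, of degrees $n_1, n_2$.
If $\gen(N_1N_2) \leq 1$ and $n_2 > 84n_1$, then $N_1/N$ is low-genus.
\end{lemma}

\begin{proof}
If $N$ has genus one, then $N_1/N$ is unramified and we are done.
Suppose $N$ has genus zero and put $m = m_{N_1/N}$.
At most $n_2/m(z)$ points of $N_2$ over $z$ have ramification index divisible by $m(z)$.
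By \eqref{eqn: abhyankar} the others are branch points of $N_1N_2/N_2$, of which there are at most $2n_1$ in total.
Riemann-Hurwitz for $N_2/N$ therefore gives $2n_2 \geq n_2|m| - 2n_1$, so that $|m| < 2 + \frac{1}{42}$.
By Hurwitz's classical calculation, a sum of numbers $1 - 1/m(z)$ which exceeds $2$ is at least $2 + \frac{1}{42}$.
Hence $|m| \leq 2$.
\end{proof}

\subsection{Rational points}

Faltings's theorem \cite[Thm.~3]{Fal84} says that a curve over $K$ has only finitely many $K$-points outside its components of genus at most one.
We also need Frey's extension to points of bounded degree \cite{Frey}, whose proof we recall.
The \textbf{gonality} of an irreducible curve is the least degree of a non-constant function on it.

\begin{lemma}
\label{lemma: frey}
If a curve $Y$ over $K$ has infinitely many points of degree at most $D$, then some component of $Y$ has gonality at most $2D$.
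\end{lemma}

\begin{proof}
Enlarging $K$, we may assume $Y$ is irreducible with a $K$-point.
For some $r \leq D$ the variety $\Sym^r Y$ has infinitely many $K$-points.
If its map to the Jacobian is not injective, the gonality is at most $r$.
Otherwise its image has infinitely many $K$-points, so contains a translate $w + A$ of a nonzero abelian subvariety by \cite{Fal94}.
Then $2w = (w+a) + (w-a)$ for $a \in A$ exhibits infinitely many linearly equivalent effective divisors of degree $2r$.
\end{proof}

\section{Low-genus towers}

A \textbf{tower} is an infinite algebraic extension $M$ of a function field.
It has \textbf{genus at most one} if every function field inside it does.

\subsection{Euclidean towers}
\label{sec: euclidean}

A tower $M$ is \textbf{Euclidean over} a function field $N \subseteq M$ if every finite subextension $L/N$ is low-genus.
In that case we define a weight by $\nu_N = \sup_L m_{L/N}$.
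We call $M$ \textbf{Euclidean} if it is Euclidean over some $N$.

\begin{lemma}
\label{lemma: euclidean}
Suppose $M$ is Euclidean over $N$, and let $L/N$ be a finite subextension.
Then $|\nu_N| = \chi(N)$, the tower $M$ is Euclidean over $L$, and $\nu_L(w) = \nu_N(z)/e(w)$ for all $w$.
\end{lemma}

\begin{proof}
The weights $m_{L/N}$ form a directed family, so $|\nu_N| \leq \chi(N)$.
A subextension of degree $n$ has at least $n/\nu_N(z)$ points over $z$, so Riemann-Hurwitz gives $n\chi(N) - 2 \leq n|\nu_N|$.
Since $n$ is unbounded, $|\nu_N| = \chi(N)$.

A Galois closure over $L$ is contained in the Galois closure over $N$, so $M$ is Euclidean over $L$ and $|\nu_L| = \chi(L)$.
Ramification indices multiply, hence $\nu_L(w) \leq \nu_N(z)/e(w)$.
Comparing with \eqref{eqn: pullback} forces equality at every $w$.
\end{proof}

An irreducible curve $Y$ with a weight satisfying $|\nu| = \chi(Y)$ is a Euclidean orbifold.
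We use the following standard facts \cite[App.~E]{Milnor}.
There is a \textbf{uniformization} $\theta : \CC \to Y$, that is, a regular branched covering of $\{z : \nu(z) < \infty\}$ with local degree $\nu(z)$ over $z$.
It is unique up to precomposition with an affine automorphism of $\CC$.
The translations in its deck group form a discrete subgroup $\Lambda \subseteq \CC$ of rank one or two and of index at most $6$, which we call the \textbf{lattice} of $\theta$.
Thus $\CC/\Lambda$ is $\Gm$ or an elliptic curve, and $\theta$ induces a map of degree at most $6$ from its completion to $Y$.

If $f : Y' \to Y$ is a finite map and $\nu'(w) = \nu(z)/e(w)$ is a weight, then the uniformizations of $(Y,\nu)$ are exactly the maps $f\theta'$ with $\theta'$ a uniformization of $(Y',\nu')$.
The lattice of $\theta'$ has finite index in that of $f\theta'$.

\subsection{Subtowers of infinite index}

Towers of genus zero are plentiful, since any infinite composition of rational functions of degree at least two gives one.
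The next theorem shows that a tower which grows in two independent directions is rigid.

\begin{theorem}
\label{thm: tower}
Let $M$ be a tower of genus at most one.
Let $N_0 \subseteq N_1 \subseteq \cdots$ be function fields in $M$ with $[N_{j+1} : N_j] \leq c$ for all $j$, and let $Q$ be their union.
If $[Q : N_0] = [M : Q] = \infty$, then $M$ is Euclidean.
\end{theorem}

\begin{proof}
If $M$ contains a function field of genus one, then $M$ is unramified over it, hence Euclidean.
So assume that all function fields in $M$ have genus zero.

Choose $t \in M$ with $n := [Q(t) : Q] > \max(60, 12c)$.
After discarding finitely many $N_j$, the minimal polynomial of $t$ over $Q$ has coefficients in $N_0$.
Then $N_j(t)$ and $N_{j'}$ are linearly disjoint over $N_j$ for all $j' \geq j$.
Taking $j'$ large in Lemma \ref{lemma: disjoint} shows that $N_j(t)/N_j$ is low-genus.
Put $m_j = m_{N_j(t)/N_j}$.

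If the Galois closure of $N_j(t)/N_j$ has genus one, then the nontrivial values of $m_j$ are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$.
If it has genus zero, then its group is a finite group of M\"obius transformations of order at least $n > 60$.
So it is cyclic or dihedral, and the values are $(r,r)$ or $(2,2,r)$ with $r \geq n/2 > 6c$.
Let $\nu_j$ be obtained from $m_j$ by replacing each value greater than $6$ with $\infty$.
In every case $|\nu_j| = 2$.

Let $w$ be a point of $N_{j+1}$ over the point $z$ of $N_j$.
Since $e(w) \leq c$, equation \eqref{eqn: abhyankar} shows that $m_{j+1}(w) > 6$ whenever $m_j(z) > 6$, and hence that $\nu_{j+1}(w) \geq \nu_j(z)/e(w)$ in all cases.
Comparing $|\nu_{j+1}| = 2$ with \eqref{eqn: pullback} forces equality.
By induction, for every $j$ the ramification indices of $N_j/N_0$ over a point $z$ with $\nu_0(z) < \infty$ divide $\nu_0(z)$.

We claim that the same is true for every finite subextension $L/N_0$ of $M$.
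Suppose a point $w$ of $L$ has $e(w) \nmid \nu_0(z)$, where $\nu_0(z) \leq 6$.
The ramification indices of $LN_j/L$ over $w$ are at most $6$ by Abhyankar's lemma, so at least $[LN_j : L]/6$ points of $LN_j$ lie over $w$.
Each of them ramifies over $N_j$, since otherwise $e(w)$ would divide a ramification index of $N_j/N_0$ over $z$.
But $LN_j/N_j$ has at most $2[L : N_0]$ ramified points, while $[LN_j : L] \to \infty$.
This proves the claim.
Hence $|m_{L/N_0}| \leq |\nu_0| = 2$, and $M$ is Euclidean over $N_0$.
\end{proof}

\section{Correspondences}

Let $F : X \rightsquigarrow X$ be a correspondence.
The curve $X$ may be reducible, and the projections from $\cC_F$ need not be surjective.
Fix an integer $c \geq 2$ bounding the sizes of their fibers.
The \textbf{transpose} of $F$ is obtained by swapping the coordinates.
Reversing the order of the $\pi_i$ and swapping $\alpha$ with $\beta$ shows that the transpose of an elementary correspondence is elementary.

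\subsection{Chain curves}

The chains of length $n$ form a closed subset $\cC_n \subseteq X^{n+1}$ on which each coordinate $x_0, \ldots, x_n$ is finite.
A \textbf{chain curve} of length $n$ is the normalization $Y$ of a one-dimensional irreducible component of $\cC_n$.
For $0 \leq a \leq b \leq n$, the coordinates $x_a, \ldots, x_b$ map $Y$ onto a chain curve $Y_{a,b}$ of length $b - a$.
Let $L_{a,b} \subseteq \CC(Y)$ be its function field, and put $L_a = L_{a,a}$.
Then $L_{a,b}$ is the compositum of $L_a, \ldots, L_b$, and $\deg x_a = [L_{0,n} : L_a]$.
Lengthening an interval by one step gives an extension of degree at most $c$.

Let $\cT_n$ be the finite set of chain curves of length $n$ and genus at most one.
If $Y \in \cT_n$, then $Y_{a,b} \in \cT_{b-a}$.

We call $F$ \textbf{expanding} if there are $\kappa > 0$ and $\tau > 1$ such that $\deg x_n \geq \kappa\tau^n \deg x_0$ on every chain curve of every length $n$.
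We call $F$ \textbf{unbalanced} if $F$ or its transpose is expanding.
The ratio $\deg x_{a+1}/\deg x_a$ is the ratio $e/d$ for the component $Y_{a,a+1}$ of $\cC_F$.
So $F$ is expanding if every component of $\cC_F$ has $d < e$.

\begin{lemma}
\label{lemma: concatenate}
Let $\alpha, \beta$ be commuting non-constant endomorphisms of an irreducible curve $Y$, and let $\pi_0, \ldots, \pi_k$ be non-constant maps satisfying \eqref{eqn: elementary}.
For each $n \geq 1$ there is a non-constant map $Y \to \cC_{nk}$, defined over the same field, for which $\deg x_{nk}/\deg x_0 = (\deg\beta/\deg\alpha)^n$.
In particular, if $F$ is unbalanced then $\deg\alpha \neq \deg\beta$.
\end{lemma}

\begin{proof}
For $t \in Y$ and $0 \leq j < n$ let $t_j = \alpha^{n-1-j}\beta^j(t)$.
Then $\pi_k(t_j) = \pi_0(t_{j+1})$, so the chains $\pi_0(t_j), \ldots, \pi_k(t_j)$ join end to end.
The outer coordinates are $\pi_0\alpha^{n-1}$ and $\pi_k\beta^{n-1}$, and $\deg\pi_k/\deg\pi_0 = \deg\beta/\deg\alpha$.
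\end{proof}

\subsection{The shift}

Let $\Sigma$ be the set of families $\xi = (Y_{a,b})$, indexed by all integers $a \leq b$, with $Y_{a,b} \in \cT_{b-a}$ compatible under passing to subintervals.
It is an inverse limit of finite sets.
The shift $S$, which replaces $Y_{a,b}$ with $Y_{a+1,b+1}$, is a homeomorphism of $\Sigma$.
Each $\xi$ determines a directed system of function fields $L_{a,b}$ of genus at most one, and we put
\[
M = \bigcup_{a \leq b} L_{a,b}, \qquad Q_a = \bigcup_{b \geq a} L_{a,b}.
\]

For $Y \in \cT_{m+1}$ define
\[
u_m(Y) = \log[L_{0,m+1} : L_{0,m}], \qquad v_m(Y) = \log[L_{0,m+1} : L_{1,m+1}].
\]
For $\xi \in \Sigma$ put $u_m(\xi) = u_m(Y_{-m,1})$ and $v_m(\xi) = v_m(Y_{0,m+1})$.
The degree of an extension cannot increase when we take the compositum with another field.
So $u_m$ and $v_m$ decrease to limits $u, v \geq 0$, and $v = \log[Q_0 : Q_1]$.
These are analogues of the limit degrees of difference algebra \cite{Cohn}.
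For the same reason, every $Y \in \cT_n$ with $n > m$ satisfies
\begin{equation}
\label{eqn: upper}
\begin{split}
\log\deg x_0 &\leq m\log c + \sum_{0 \leq a < n-m} u_m(Y_{a,a+m+1}),\\
\log\deg x_n &\leq m\log c + \sum_{0 \leq a < n-m} v_m(Y_{a,a+m+1}).
\end{split}
\end{equation}

An \textbf{invariant measure} is an $S$-invariant Borel probability measure on $\Sigma$.
We obtain these as in Furstenberg's correspondence principle \cite{Furstenberg}.
Take any sequence of curves $Y \in \cT_n$ with $n \to \infty$.
Along a subsequence, for every $m$ and every $W \in \cT_m$, the proportion of $a \in [0,n-m]$ with $Y_{a,a+m} = W$ converges.
The limits are consistent under both projections $\cT_{m+1} \to \cT_m$.
By Kolmogorov's extension theorem they define an invariant measure, which we call a \textbf{limit measure} of the sequence.

Poincar\'e recurrence says that, for an invariant measure and a Borel set $A$, almost every $\xi \in A$ has $S^k\xi \in A$ for infinitely many positive and infinitely many negative $k$.

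\subsection{Elementary correspondences}

\begin{proposition}
\label{prop: recurrence}
Let $\mu$ be an invariant measure and let $\Sigma^+ = \{\xi : v(\xi) > 0\}$.
\begin{enumerate}
\item For almost every $\xi \in \Sigma^+$ we have $[M : Q_0] = \infty$, and either $Q_0/L_0$ is finite or $M$ is a Euclidean tower.
\item If $Q_0/L_0$ is finite on a subset of $\Sigma^+$ of positive measure, then $F$ is elementary.
\item If $M$ is a Euclidean tower on a subset of $\Sigma^+$ of positive measure, then $F$ is of group type.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)
By recurrence, almost every $\xi \in \Sigma^+$ has $Q_a \neq Q_{a+1}$ for infinitely many negative $a$.
Hence $[M : Q_0] = \infty$.
If $Q_0/L_0$ is infinite, apply Theorem \ref{thm: tower} with $N_j = L_{0,j}$.

(2)
By countable additivity there are $m$ and $Y \in \cT_m$ such that
\[
A = \{\xi \in \Sigma^+ : Q_0 = L_{0,m},\ Y_{0,m} = Y\}
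\]
has positive measure.
Choose $\xi \in A$ and $k \geq 1$ with $S^k\xi \in A$.
Since $L_{0,k+m} = L_{0,m}$, we may identify $Y_{0,k+m}$ with $Y$.
Its projection to $Y_{k,k+m} = Y$ is then an endomorphism $\beta$ of degree $[Q_0 : Q_k] \geq 2$, and $x_k = x_0\beta$.
So \eqref{eqn: elementary} holds with $\alpha = \id$ and $\pi_i = x_i$.

(3)
If $M$ is Euclidean, then by Lemma \ref{lemma: euclidean} it is Euclidean over some $L_{-m,m}$.
The resulting weight differs from $1$ at no more than four points, each of which is a branch point of some projection between chain curves.
So only countably many weights occur.
Hence there are $m$, $Y$, $\nu$ such that
\[
A = \{\xi \in \Sigma^+ : Y_{-m,m} = Y,\ M \text{ is Euclidean over } L_{-m,m} \text{ with weight } \nu\}
\]
has positive measure.
This set is Borel, since it is described by countably many conditions on finite intervals.
Choose $\xi \in A$ for which $R = \{k \geq 1 : S^k\xi \in A\}$ is infinite.

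By Section \ref{sec: euclidean} we may choose compatible uniformizations $\theta_n : \CC \to Y_{-n,n}$ for $n \geq m$, with lattices $\Lambda_n$.
They embed $M$ in the field of meromorphic functions on $\CC$, and they turn each $x_i$ into a holomorphic map $\CC \to X$.
Let $k \in R$.
By Lemma \ref{lemma: euclidean}, the composition of $\theta_{k+m}$ with the projection to $Y_{k-m,k+m} = Y$ is a uniformization of $(Y,\nu)$.
It therefore equals $\theta_m(\lambda_k z + \gamma_k)$ for some $\lambda_k \neq 0$ and $\gamma_k$.
In particular
\[
x_k(z) = x_0(\lambda_k z + \gamma_k).
\]
Both $\Lambda_m$ and $\lambda_k\inv\Lambda_m$ contain $\Lambda_{k+m}$ with finite index.
So multiplication by $\lambda_k$ preserves $\QQ\Lambda_m$, and $\lambda_k$ has degree at most two over $\QQ$.

We claim that some $\lambda_k$ is not a root of unity.
Otherwise the $\lambda_k$ take finitely many values, and $\Lambda' = \bigcap_{k \in R}\lambda_k\inv\Lambda_m$ has bounded index in each $\lambda_k\inv\Lambda_m$.
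The function field $N$ of the algebraic group $\CC/\Lambda'$ then contains $L_{k-m,k+m}$ with bounded index for all $k \in R$.
Every $Q_a$ contains one of these fields.
So the fields $N \cap Q_a$ have bounded index in $N$, and since they decrease with $a$, they are eventually constant.
However, for each $k \in R$ we have $v(S^k\xi) > 0$, so $L_k$ lies in $N \cap Q_k$ but not in $Q_{k+1}$.
This contradiction proves the claim.

Fix $k \in R$ with $\lambda = \lambda_k$ not a root of unity.
Moving the origin to the fixed point of $\lambda z + \gamma_k$ gives $x_k(z) = x_0(\lambda z)$.
Put $\Lambda = \Lambda_{k+m}$ and choose an integer $r \geq 1$ with $r\lambda\Lambda \subseteq \Lambda$.
Multiplication by $r$ and by $r\lambda$ define a standard pair $(\alpha,\beta)$ of type (b) on the completion of $\CC/\Lambda$.
The maps $x_0, \ldots, x_k$ descend to this curve and satisfy $x_k\alpha = x_0\beta$.
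Thus $F$ is of group type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: geometric}]
After transposing if necessary, there is a sequence of curves $Y \in \cT_n$ with $n \to \infty$ and $\log\deg x_n \geq \epsilon n$.
Let $\mu$ be a limit measure.
By \eqref{eqn: upper} we have $\int v_m\,d\mu \geq \epsilon$ for all $m$.
Hence $\int v\,d\mu \geq \epsilon$ and $\mu(\Sigma^+) > 0$.
Proposition \ref{prop: recurrence} now shows that $F$ is elementary.
\end{proof}

\subsection{Correspondences not of group type}

So far we have found one periodic pattern among the curves in $\cT_n$.
To describe all rational chains we need a bound which holds on every such curve.

\begin{theorem}
\label{thm: bounded}
If $F$ is expanding and not of group type, then $\deg x_0$ is bounded on $\bigcup_n \cT_n$.
\end{theorem}

\begin{proof}
We first record what holds for an arbitrary invariant measure $\mu$.
Put $\rho = v_0 - u_0$, so that every $Y \in \cT_n$ satisfies
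\begin{equation}
\label{eqn: drift}
\log\deg x_n - \log\deg x_0 = \sum_{0 \leq a < n}\rho(Y_{a,a+1}).
\end{equation}
Apply this to $Y_{0,n}$ and integrate.
By invariance, the two terms on the left have integrals $\sum_{m<n}\int v_m$ and $\sum_{m<n}\int u_m$.
Since this holds for every $n$ and $F$ is expanding,
\begin{equation}
\label{eqn: integrals}
\int v_m\,d\mu - \int u_m\,d\mu = \int\rho\,d\mu \geq \log\tau \qquad \text{for all } m.
\end{equation}
Thus every invariant measure gives $\Sigma^+$ positive measure.
The complement of $\bigcup_i S^i\Sigma^+$ is then $\mu$-null, for otherwise we could restrict $\mu$ to it.
The properties in Proposition \ref{prop: recurrence}(1) are unchanged by shifting, so parts (1) and (3) show that for almost every $\xi \in \Sigma$,
\begin{equation}
\label{eqn: typical}
Q_0/L_0 \text{ is finite}, \qquad [M : Q_0] = \infty, \qquad M \text{ is not Euclidean}.
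\end{equation}
Since $\sum_{i \geq 0} u(S^i\xi) \leq \log[Q_0 : L_0]$, recurrence gives $u = 0$ almost everywhere.
So $\int u_m\,d\mu \to 0$.

Now suppose $\deg x_0$ is unbounded.
For each large $B$, choose $n$ minimal such that some $Y \in \cT_n$ has $\deg x_0 \geq B^2$.
For this $Y$, let $b \geq 1$ be least with $[L_{0,b} : L_0] \geq B$.
Then
\[
[L_{0,n} : L_{0,b}] \geq B/c \qquad\text{and}\qquad [L_{b,n} : L_b] < B^2,
\]
by the minimality of $b$ and of $n$, respectively.
As $B \to \infty$ we have $b \to \infty$.
Pass to a subsequence along which the curves $Y_{0,b}$ have a limit measure $\mu$.
By \eqref{eqn: upper}, $\limsup(\log B)/b \leq \int u_m\,d\mu$ for all $m$, and so $\log B = o(b)$.

For $0 \leq a < b$ put $w_a = \log[L_{a,n} : L_{a+1,n}]$.
By \eqref{eqn: drift},
\[
\sum_{0 \leq a < b} w_a = \log\frac{[L_{0,n} : L_b]}{[L_{b,n} : L_b]} \geq \log[L_{0,b} : L_b] - 2\log B \geq b\int\rho\,d\mu - o(b).
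\]
Fix $m$.
For $a < b - m$ we have $w_a \leq v_m(Y_{a,a+m+1})$; call $a$ \emph{bad} if the inequality is strict.
Both sides are logarithms of integers in $[1,c]$, so for bad $a$ they differ by at least $1/c$.
By the last display and \eqref{eqn: integrals}, the number of bad $a$ is at most $cb\int u_m\,d\mu + o(b)$.

Fix $\ell \geq 1$.
Suppose that $j := a + \ell + m \leq b$ and that none of $a, \ldots, a + \ell - 1$ is bad.
Then $[L_{i,j} : L_{i+1,j}] = [L_{i,n} : L_{i+1,n}]$ for $a \leq i < a + \ell$.
This says that $L_{a,j}$ and $L_{a+\ell,n}$ are linearly disjoint over $L_{a+\ell,j}$.
The first has degree at most $c^\ell$ over this field, and the second has degree at least $[L_{0,n} : L_{0,b}] \geq B/c$.
For large $B$, Lemma \ref{lemma: disjoint} shows that $L_{a,j}/L_{a+\ell,j}$ is low-genus.
This is a property of $Y_{a,j}$ alone, so in the limit
\[
\mu\{\xi : L_{-\ell,m}/L_{0,m} \text{ is not low-genus}\} \leq \ell c\int u_m\,d\mu.
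\]
By \eqref{eqn: typical}, for almost every $\xi$ this extension equals $Q_{-\ell}/Q_0$ once $m$ is large.
Letting $m \to \infty$, we find that almost surely $Q_{-\ell}/Q_0$ is low-genus for every $\ell$.
Then $M = \bigcup_\ell Q_{-\ell}$ is Euclidean over $Q_0$, contrary to \eqref{eqn: typical}.
\end{proof}

\begin{corollary}
\label{cor: finite list}
Suppose $F$ is expanding and not of group type.
There is an $m$ such that the covers $x_m : Y_{m,n} \to X$, for $n \geq m$ and $Y \in \cT_n$, fall into finitely many isomorphism classes.
\end{corollary}

\begin{proof}
Let $B$ be the bound of Theorem \ref{thm: bounded}, and choose $m$ with $\kappa\tau^m > 2B^2$.
For $Y \in \cT_n$ we have $[L_{0,n} : L_{0,m}] \leq [L_{m,n} : L_m] \leq B$ and
\[
[L_{0,n} : L_{m,n}] \geq [L_{0,m} : L_m]/B > 2B.
\]
Suppose a point $y$ of $L_{m,n}$ ramifies over a point of $L_m$ which is not a branch point of $L_{0,m}/L_m$.
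Then $L_{0,n}/L_{m,n}$ is unramified over $y$, so more than $2B$ points lie over $y$.
All of them ramify over $L_{0,m}$, contradicting Riemann-Hurwitz.
Our covers therefore have degree at most $B$, and their branch points lie among those of $x_m$ on the finitely many curves in $\cT_m$.
There are finitely many such covers by the Riemann existence theorem.
\end{proof}

\subsection{Gonality}

\begin{proposition}
\label{prop: gonality}
Suppose $F$ is unbalanced and there is a $B$ such that $F$ has chain curves of every length with gonality at most $B$.
Then $\cT_\ell \neq \emptyset$ for all $\ell$.
\end{proposition}

\begin{proof}
We may assume $F$ is expanding.
The gonality of a curve is at least that of any curve it covers \cite[Prop.~A.1(vii)]{Poonen}.
So K\"onig's lemma gives a compatible sequence of chain curves $Y_{0,n}$, $n \geq 0$, whose gonality has a constant value $r$ for $n \geq m$, say.

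Let $n \geq \max(m,\ell)$, and let $t \in L_{0,n}$ have degree $r$.
The subfield $L_{0,m}(t)$ has gonality at least $r$, so it equals $L_{0,n}$.
Castelnuovo's inequality \cite[Thm.~3.11.3]{Stich} says that a function field generated by two subfields of indices $n_i$ and genera $g_i$ has genus at most $n_1g_1 + n_2g_2 + (n_1-1)(n_2-1)$.
Hence $\gen(L_{0,n}) \leq C[L_{0,n} : L_0]$ with $C = \gen(L_{0,m}) + r$.
On the other hand,
\[
[L_{0,n} : L_{n-\ell,n}] \geq c^{-\ell}[L_{0,n} : L_n] \geq c^{-\ell}\kappa\tau^n[L_{0,n} : L_0].
\]
By Riemann-Hurwitz, $\gen(L_{n-\ell,n}) - 1 \leq Cc^\ell/(\kappa\tau^n)$, which is less than $1$ for large $n$.
\end{proof}

\section{Rational chains}
\label{sec: rational}

In this section $X$ and $F$ are defined over $K$.

\subsection{Long chains}

\begin{theorem}
\label{thm: main}
For unbalanced $F$, the following are equivalent.
\begin{enumerate}
\item $F$ is elementary.
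\item Over some finite extension of $K$ there are infinitely many rational chains of every length.
\item $\cT_n \neq \emptyset$ for all $n$.
\item There are chain curves of every length with bounded gonality.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1).
Once $k$ and the degrees are fixed, the data of Lemma \ref{lemma: concatenate} with $\gen(Y) \leq 1$ are parametrized by a constructible set defined over $K$.
This set has a complex point, hence a $\overline K$-point.
Choose a finite extension over which these data are defined and $Y$ has infinitely many points.
Then Lemma \ref{lemma: concatenate} gives (2).

Faltings's theorem shows that (2) implies (3).
Clearly (3) implies (4), and the converse is Proposition \ref{prop: gonality}.
Finally, $\max(\deg x_0, \deg x_n) \geq \kappa\tau^n$ on every chain curve, so (3) implies (1) by Theorem \ref{thm: geometric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main intro}]
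Part (2) is contained in Theorem \ref{thm: main}.
For (1), let $U$ be the complex variety of irreducible correspondences on $\PP^1$ of degree $(d,e)$.
Let $A_n \subseteq U$ be the set where $\cT_n \neq \emptyset$.
Equivalently, some smooth plane cubic carries non-constant functions $x_0, \ldots, x_n$ of degree at most $2\max(d,e)^n$ which form a chain.
Let $B_n \subseteq U$ be the set of $F$ which are elementary by means of data with $\deg\alpha \neq \deg\beta$, and with $k$ and all degrees at most $n$.
Both sets are defined by first-order formulas over $\QQ$, so they are constructible.

By Theorem \ref{thm: main} and Lemma \ref{lemma: concatenate}, the sets $A_n \setminus B_n$ decrease and have empty intersection.
Their Zariski closures stabilize, and a nonempty complex variety is not a countable union of nowhere dense closed subsets.
So $A_{n_0} \subseteq B_{n_0}$ for some $n_0$, which can be found by testing $n = 1, 2, \ldots$ with quantifier elimination.
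If $F$ is not elementary, then $\cT_{n_0} = \emptyset$, and Faltings's theorem finishes the proof.
\end{proof}

The next consequence of Theorem \ref{thm: geometric} applies in every degree, including $d = e$.

\begin{corollary}
\label{cor: heights}
Let $K$ be a number field, let $h$ be the logarithmic Weil height, and let $F : \PP^1 \rightsquigarrow \PP^1$ be any correspondence over $K$ which is not elementary.
Then every infinite $K$-rational chain with distinct terms satisfies $h(p_n)^{1/n} \to 1$.
\end{corollary}

\begin{proof}
Northcott's theorem gives $h(p_n) \to \infty$.
Let $\epsilon > 0$.
By Theorem \ref{thm: geometric} there is an $\ell \geq 1$ with $\deg x_\ell < \exp(\epsilon\ell)$ on all of $\cT_\ell$.
By Faltings's theorem, $(p_i, \ldots, p_{i+\ell})$ lies on a curve in $\cT_\ell$ for all large $i$.
On each such curve $h(x_\ell)/h(x_0)$ tends to $\deg x_\ell/\deg x_0$ as the height tends to infinity.
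So $h(p_{i+\ell}) \leq \exp(\epsilon\ell)h(p_i)$ for all large $i$.
\end{proof}

\subsection{The structure of rational chains}

A chain with distinct terms eventually avoids any finite set, so the following implies Theorem \ref{thm: structure intro}.

\begin{theorem}
\label{thm: structure}
Suppose $F$ is expanding and not of group type.
There are a finite extension $K'/K$, a finite set $E \subseteq X$, an integer $s$, and a finite directed graph with the following properties.
\begin{enumerate}
\item Each vertex $\omega$ carries a non-constant map $\pi_\omega : \PP^1 \to X$ over $K'$.
Each edge $\omega \to \omega'$ is a non-constant $\phi \in K'(t)$ with $(\pi_\omega(t), \pi_{\omega'}\phi(t)) \in \cC_F$ for all $t$.
\item Let $p_0, p_1, \ldots$ be a finite or infinite $K$-rational chain which avoids $E$.
Then for $i \geq s$ there are vertices $\omega_i$, edges $\phi_i : \omega_i \to \omega_{i+1}$, and points $t_i \in \PP^1(K')$ with $p_i = \pi_{\omega_i}(t_i)$ and $t_{i+1} = \phi_i(t_i)$.
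\end{enumerate}
\end{theorem}

\begin{proof}
We first allow curves of genus one in place of $\PP^1$.
Take $m$ from Corollary \ref{cor: finite list}, and take as vertices one cover $\pi_\omega : Y_\omega \to X$ from each class in that corollary.
Each $Y_\omega$ is a chain curve, and $\pi_\omega$ is its first coordinate.
Take as edges all non-constant maps $\phi : Y_\omega \to Y_{\omega'}$ such that $(\pi_\omega, \pi_{\omega'}\phi)$ has image in $\cC_F$.
The graph of such a map is a component of $(\pi_\omega \times \pi_{\omega'})\inv(\cC_F)$.
So there are finitely many edges, and all vertices and edges are defined over some finite extension $K'/K$.

For each vertex put
\[
W_\omega = \{(q_0, \ldots, q_m, y) \in X^{m+1} \times Y_\omega : q_0, \ldots, q_m, \pi_\omega(y) \text{ is a chain}\}.
\]
A one-dimensional component $W$ of $W_\omega$ is birational to a chain curve $Y$, of some length $n > m$, with $Y_{m+1,n} = Y_\omega$.
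Suppose its genus is at most one.
Then $Y_{m,n}$ is isomorphic over $X$ to a vertex $\omega^*$, and the projection $Y_{m,n} \to Y_{m+1,n}$ gives an edge $\phi : \omega^* \to \omega$.
The map $(\pi_{\omega^*}, \phi)$ is defined over $K'$, and it is birational onto the image of $W$ under $(q_m,y)$.
So all but finitely many $K'$-points of this image lift to $Y_{\omega^*}(K')$.
By Faltings's theorem the other components of $W_\omega$ contain finitely many $K'$-points.
Hence there is a finite set $E \subseteq X$ such that, for every $\omega$:
\begin{quote}
$(*)$ If $(q_0, \ldots, q_m, y) \in W_\omega(K')$ and $q_m \notin E$, then there are an edge $\phi : \omega^* \to \omega$ and $y^* \in Y_{\omega^*}(K')$ with $\pi_{\omega^*}(y^*) = q_m$ and $\phi(y^*) = y$.
\end{quote}
Enlarge $E$ so that every $K$-rational chain of length $m$ which avoids $E$ lies on a curve in $\cT_m$.

Let $p_0, \ldots, p_n$ be a $K$-rational chain avoiding $E$, with $n \geq m$.
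Its last $m+1$ terms lie on some $Y \in \cT_m$.
So the component $Y_{m,m}$ of $X$ containing $p_n$ is isomorphic to a vertex $\omega_n$, and $p_n$ lifts to $t_n \in Y_{\omega_n}(K')$.
Now apply $(*)$ to $(p_{i-m}, \ldots, p_i, t_{i+1})$ for $i = n-1, \ldots, m$ in turn.
This produces $\omega_i, \phi_i, t_i$ for all $i \geq m$.
For each $i$ there are only finitely many possibilities for these, so K\"onig's lemma extends the conclusion to infinite chains.

It remains to remove the vertices of genus one.
No edge leads from genus zero to genus one.
A closed walk through a vertex of genus one would give an endomorphism $\beta$ of $Y_\omega$ satisfying \eqref{eqn: elementary} with $\alpha = \id$.
By Lemma \ref{lemma: concatenate} we would have $\deg\beta \geq 2$.
Taking a fixed point of $\beta$ as the origin would then show that $F$ is of group type.
So a walk meets each vertex of genus one at most once, and does so before any vertex of genus zero.
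Let $s$ be $m$ plus the number of vertices, delete the vertices of genus one, and enlarge $K'$ so that the others are isomorphic to $\PP^1$.
\end{proof}

\begin{example}
Group type has to be excluded from Theorem \ref{thm: structure}.
The correspondence $(y^2 - x^3)(y^2 - 2x^3) = 0$ has the infinite rational chain $p_i = 2^{a_i}$, where $a_0 = 1$ and $a_{i+1} = \lceil 3a_i/2 \rceil$.
If this chain came from a finite graph, then a closed walk of length $k$ would give a rational function of degree $(3/2)^k$.
\end{example}

\subsection{Chains of bounded degree}

If each term of a chain of length $n$ has degree at most $D$, the chain itself may have degree $D^{n+1}$, so Lemma \ref{lemma: frey} does not apply directly.
We instead replace each term by its Galois orbit, and show that these orbits may be confined to a curve.
The result contains Theorem \ref{thm: degree intro}.

\begin{theorem}
\label{thm: degree}
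An unbalanced correspondence $F$ is virtually elementary if and only if, for some $D$, it has arbitrarily long chains of distinct points which each have degree at most $D$ over $K$.
\end{theorem}

\begin{proof}
Suppose $F$ is virtually elementary.
We use only that $\alpha, \beta$ are commuting non-constant endomorphisms and that $\gen(Y) \leq 1$.
So, as in the proof of Theorem \ref{thm: main}, we may assume that the data are defined over a finite extension $K'$ with $Y(K')$ infinite.
For $t \in Y(K')$ there is a chain of length $nk$ whose term $p_{jk}$ lies in $H(\alpha^{n-j}\beta^jt)$ for $0 \leq j \leq n$.
All of its terms have degree at most $rc^k$ over $K'$, and varying $t$ gives infinitely many such chains.
Only finitely many of them have a repeated term.
Otherwise $x_a = x_b$ on some chain curve with $a < b$, and repeating $Y_{a,b}$ would give arbitrarily long chain curves with equal outer coordinates, although $F$ is unbalanced.

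For the converse, call $(D_0,D)$ \emph{admissible} if for every $n$ there are a field $K'$ with $[K' : K] \leq D_0$ and a chain of length $n$ whose terms are distinct and have degree at most $D$ over $K'$.
Choose an admissible pair with $D$ minimal.
Then $(D_0D, D-1)$ is not admissible; let $\ell$ be a length at which it fails.

Regard $\cC_F$ as the edge set of an undirected graph on $X$, and let $\delta$ be the distance in this graph.
It is preserved by $\Gal(\overline K/K)$.
Take $K'$ and $p_0, \ldots, p_n$ as in the definition of admissibility, and let $O_i$ be the set of conjugates of $p_i$ over $K'$.
We claim that $O_i$ has diameter at most $2\ell$ for $i \leq n - \ell$.
By the choice of $\ell$, some $p_j$ with $i \leq j \leq i + \ell$ still has degree $D$ over $K'(p_i)$.
So for each $\sigma \in \Gal(\overline K/K')$ there is a $\sigma' \in \Gal(\overline K/K'(p_i))$ with $\sigma'p_j = \sigma p_j$.
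Then
\[
\delta(p_i, \sigma p_i) \leq \delta(\sigma'p_i, \sigma'p_j) + \delta(\sigma p_j, \sigma p_i) \leq 2\ell,
\]
and the claim follows because the Galois group is transitive on $O_i$.

Let $Z_0 \subseteq \bigsqcup_{1 \leq r \leq D}\Sym^rX$ be the set of divisors whose support has diameter at most $2\ell$.
It is closed and defined over $K$.
Each point of $X$ lies in finitely many of its members, so $\dim Z_0 \leq 1$.
Let $R \subseteq Z_0 \times Z_0$ consist of the pairs $(O,O')$ such that every $p \in O$ has some $p' \in O'$ with $(p,p') \in \cC_F$.
This set is also closed and defined over $K$, and both of its projections are finite.
Let $Z$ be the normalization of the one-dimensional part of $Z_0$.
Let $\widetilde F : Z \rightsquigarrow Z$ be given by the one-dimensional part of the preimage of $R$.
Away from a finite subset of $Z_0$, chains for $R$ are the same as chains for $\widetilde F$, with the same fields of definition.

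The sequence $O_0, \ldots, O_{n-\ell}$ is a $K'$-rational chain for $R$ in which no term occurs more than $D$ times.
For large $n$ it has a subchain of any prescribed length avoiding any prescribed finite set.
So $\widetilde F$ has infinitely many chains of each length which are defined over fields of degree at most $D_0$.
By Lemma \ref{lemma: frey}, it has chain curves of every length with gonality at most $2D_0$.

Next we check that $\widetilde F$ is unbalanced.
Take a chain curve of $\widetilde F$ with coordinates $z_0, \ldots, z_n$.
On a finite cover, each $z_i$ splits as a sum of non-constant maps to $X$.
By the definition of $R$ we can select a summand $x_i$ of each $z_i$ so that $x_0, \ldots, x_n$ is a chain for $F$.
The map $(z_i,x_i)$ lands in one of the finitely many components of the incidence curve in $Z \times X$.
So $\deg z_i/\deg x_i$ takes only finitely many values, and $\deg z_n/\deg z_0$ is within a constant factor of $\deg x_n/\deg x_0$, as required.

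Theorem \ref{thm: main} now shows that $\widetilde F$ is elementary, by means of maps $\pi_0, \ldots, \pi_k : Y \to Z$.
Let $H$ be the composition of $\pi_0$ with $Z \to Z_0$.
Every point of $H(\alpha t)$ starts a chain of length $k$ which ends in the divisor $\pi_k(\alpha t) = \pi_0(\beta t)$, that is, in $H(\beta t)$.
Hence $F$ is virtually elementary.
\end{proof}

\begin{example}
Let $f : X \to \PP^1$ be a double cover with $\gen(X) = 2$, and define $\cC_F$ by $f(q) = f(p)^2 + 1$.
Then $F$ is virtually elementary with $H(t) = f\inv(t)$, and it has infinite chains of points of degree at most two.
It is not elementary, since no curve of genus at most one covers $X$.
\end{example}

\end{document}
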